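\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\def\aut{\operatorname{Aut}}
\def\lk{\operatorname{lk}}
\def\id{\mathrm{id}}
\def\B{\mathbf{B}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}
\title{A short construction of the An--Ko representations of braid groups on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Ko that the Burau, Lawrence--Krammer--Bigelow and higher Lawrence representations extend to the braid groups of a surface with boundary. The proof needs neither a presentation of a surface braid group nor a computation of the homology of a configuration space.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Braid groups on surfaces}

Artin's braids \cite{Art} were interpreted by Fox and Neuwirth \cite{FoxN} as loops of configurations of points, and in this form they make sense on any surface. We use the notation of An and Ko \cite{AK} for the resulting groups.

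Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with nonempty boundary, and let $n,k\ge1$. As in \cite{AK}, we take $\partial\Sigma$ connected; additional boundary components are treated in \S4.2. Fix a disc $D\subset\Sigma$ that meets $\partial\Sigma$ in an arc. We give it coordinates
$$D=[0,n+1]\times[-1,1]$$
so that $D$ is attached to the rest of $\Sigma$ along its left edge $e=\{0\}\times[-1,1]$, and its other three edges lie in $\partial\Sigma$. The \emph{punctures} are the points $z_j=(j,0)$, $1\le j\le n$, and $P$ denotes the set of them.

Write $B_{n,k}(\Sigma)$ for the space of $k$-element subsets of $\Sigma\setminus P$, with a basepoint $*$ contained in the right edge of $D$. Write $B_{0,n}(\Sigma)$ for the space of $n$-element subsets of $\Sigma$, based at $P$. Finally, $B_{n;k}(\Sigma)$ consists of the pairs formed by an $n$-element subset and a disjoint $k$-element subset, and is based at $(P,*)$. The three fundamental groups are $\B_{n,k}(\Sigma)$, $\B_{0,n}(\Sigma)$ and $\B_{n;k}(\Sigma)$, and the same notation applies to $D$. We view braids of the first two groups in the third by adding constant strands at $P$ or at $*$. Loops are multiplied from left to right, and so are automorphisms of left modules.

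We recall how braids act \cite[Chapter 4]{Bir}. Each $\beta\in\B_{0,n}(\Sigma)$ is represented by $s\mapsto\tau_s(P)$, where $\tau_s$ is an isotopy of $\Sigma$ that fixes $\partial\Sigma$ and has $\tau_0=\id$. The homeomorphism $\tau_1$ is determined by $\beta$ up to isotopy relative to $P\cup\partial\Sigma$. If $\beta\in\B_{0,n}(D)$, the isotopy $\tau_s$ can be supported in $D$. Let $\bar\beta$ be the homeomorphism of $B_{n,k}(\Sigma)$ induced by $\tau_1$. For $\alpha\in\B_{n,k}(\Sigma)$, the boundary of the square $(s,s')\mapsto(\tau_s(P),\tau_s(\alpha(s')))$ gives
\begin{equation}\label{eq:conj}
\bar\beta_*(\alpha)=\beta^{-1}\alpha\beta\quad\text{in }\B_{n;k}(\Sigma).
\end{equation}

\subsection{Representations of braid groups}

Lawrence \cite{Law} obtained representations of the classical braid group $\B_{0,n}(D)$ from configurations of $k$ points in the punctured disc. The case $k=1$ is the Burau representation, and the case $k=2$ was proved faithful by Bigelow \cite{Big1} and Krammer \cite{Kra}. An and Ko \cite[Theorem 3.2]{AK} extended the whole family, in its Borel--Moore form \cite{Big2}, to $\B_{0,n}(\Sigma)$. Their coefficient ring is the group ring of a nilpotent quotient $H_\Sigma$ of $\B_{n;k}(\Sigma)$.

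Two steps in their proof take work. The first is to construct the map onto $H_\Sigma$. For this they derive a presentation of $\B_{n;k}(\Sigma)$ from Bellingeri's presentations \cite{Bel} and a table of the action \eqref{eq:conj} on generators. Bellingeri, Godelle and Guaschi \cite{BGG} later explained the quotient through the lower central series, again starting from a presentation, and Palmer and Souli\'e \cite{PS1} placed it in a general functorial construction. The related Heisenberg quotients in \cite{BPS,Bla} are also obtained by checking relations.

The second step is to show that the homology belonging to $D$ injects into the homology belonging to $\Sigma$. An and Ko find bases for both by Bigelow's method \cite{Big2} of compressing the surface onto a graph. Later versions of that computation appear in \cite{AP,BPS,PS2,Bla}.

We replace both steps. In \S2 we prove injectivity without knowing either homology group: the edge $e$ can be pushed toward a puncture, where no compact set of configurations meets it (see Lemma~\ref{lem:inj}). In \S3 we give a formula for the map onto $H_\Sigma$. It records two homology classes and two linking numbers of the closed braid (see Lemma~\ref{lem:psi}). The theorem then follows formally (see Theorem~\ref{thm:main}). In \S4 we compare the argument with the earlier ones.

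Several ideas are borrowed. The definition of the representation and the tensor product calculation in \S3.2 are due to An and Ko. That braids lift to the covering for a formal reason is part of the approach of \cite{BGG,PS1}. Shrinking a surface through embeddings is a device from Bigelow's compression argument, although we never collapse to a graph. A relation between Heisenberg groups and linking numbers in a thickened surface is known from abelian Chern--Simons theory \cite{GU}, and self-linking numbers of closed surface braids are studied in contact topology \cite{IK}. Our contribution is the proofs of Lemmas~\ref{lem:inj} and~\ref{lem:psi}.

\section{Homology linear representations}

\subsection{The representations of the classical braid group}

Let $p:\tilde X\to X$ be a covering of a configuration space. Following \cite{AK}, put
$$H_*^{BM}(\tilde X)=\varprojlim_A H_*\big(\tilde X,\,p^{-1}(X\setminus A)\big),$$
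where $A$ runs over the compact subsets of $X$. A class $c$ is thus a compatible family $(c_A)$. A map $\tilde f$ of coverings that lies over a proper map $f$ acts by
$$(\tilde f_*c)_A=\tilde f_*(c_{f^{-1}(A)}).$$
If a homotopy $\tilde f_s$ lies over a proper homotopy $f_s$, then $(\tilde f_s)_*$ does not depend on $s$. Indeed, $\bigcup_s f_s^{-1}(A)$ is compact, and using it in place of each $f_s^{-1}(A)$ makes $\tilde f_s$ a homotopy of maps of pairs.

The group $\B_{n,k}(D)$ is generated by the half twists $\sigma_1,\dots,\sigma_{k-1}$ and by braids $\zeta_1,\dots,\zeta_n$. In $\zeta_j$, one point circles $z_j$ in the same sense as the half twists. Let $G_D$ be the free abelian group on $q,t$ if $k\ge2$, and on $q$ alone if $k=1$. Define $\phi_D:\B_{n,k}(D)\to G_D$ by $\zeta_j\mapsto q$ and $\sigma_i\mapsto t$, and let $\tilde B_{n,k}(D)$ be the covering given by its kernel. For $\beta\in\B_{0,n}(D)$, the map $\bar\beta$ has a unique lift that fixes a chosen point over $*$. The action of these lifts on the $\Z[G_D]$-module $H_k^{BM}(\tilde B_{n,k}(D))$ is the $k$th \emph{homology linear representation}.

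\subsection{From the disc to the surface}

The following notion is that of \cite[Definition 2.2]{AK}.

\begin{defn}\label{defn:ext}
Let $R$ be a ring containing $\Z[G_D]$, and let $\B_{0,n}(\Sigma)$ act $R$-linearly on a module $M$. This action \emph{extends} the $k$th homology linear representation if some $\B_{0,n}(D)$-invariant $\Z[G_D]$-submodule of $M$ is isomorphic to $H_k^{BM}(\tilde B_{n,k}(D))$ by a $\Z[G_D]$-linear, $\B_{0,n}(D)$-equivariant map.
\end{defn}

The submodule will come from the next lemma, which holds for every covering and in every degree. Note that $B_{n,k}(D)$ is closed in $B_{n,k}(\Sigma)$, so its inclusion is proper.

\begin{lem}\label{lem:inj}
Put $X=B_{n,k}(D)$ and $Y=B_{n,k}(\Sigma)$. Let $p:\tilde Y\to Y$ be a covering, and let $\tilde X$ be a component of $p^{-1}(X)$. Then the inclusion induces an injection
$$i_*:H_*^{BM}(\tilde X)\to H_*^{BM}(\tilde Y).$$
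\end{lem}

\begin{proof}
Suppose that $i_*c=0$. First let $K\subset X$ be a compact set of configurations that all miss $e$. Since $D\setminus e$ is open in $\Sigma$, the set $K$ lies in the interior of $X$ in $Y$. By excision,
$$H_*\big(p^{-1}(X),p^{-1}(X\setminus K)\big)\cong H_*\big(\tilde Y,p^{-1}(Y\setminus K)\big).$$
The component $\tilde X$ contributes a direct summand to the left side. Hence $c_K=0$.

Now let $A\subset X$ be any compact set. For $0<s\le1$, define an embedding $f_s:D\to D$ by
$$
f_s(x,y)=\begin{cases}
(1+s(x-1),\,sy)& x\le1,\\
(x,\,sy)& x\ge1.
\end{cases}
$$
Each $f_s$ fixes the punctures, $f_1=\id$, and $f_s(e)$ shrinks to $z_1$ as $s\to0$. The configurations in $A$ stay a positive distance from $z_1$, so for some $\epsilon>0$ they all miss $f_\epsilon(e)$.

The maps $f_s$ act on the compact symmetric product $D^k/\mathbf S_k$, and there $f_s^{-1}(X)=X$. So they induce a proper homotopy $[\epsilon,1]\times X\to X$, which lifts to $\tilde X$ with $\tilde f_1=\id$. The configurations in the compact set $K=f_\epsilon^{-1}(A)$ miss $e$. Therefore
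$$c_A=\big((\tilde f_\epsilon)_*c\big)_A=(\tilde f_\epsilon)_*(c_K)=0.$$
As $A$ was arbitrary, $c=0$.
\end{proof}

\section{The family of An--Ko representations}

\subsection{Existence of the quotient}

Besides the $\sigma_i$ and $\zeta_j$, the generators of $\B_{n;k}(\Sigma)$ used in \cite{AK} are the half twists $\bar\sigma_1,\dots,\bar\sigma_{n-1}$ of the punctures in $D$, and braids $\mu_r,\lambda_r,\bar\mu_r,\bar\lambda_r$ for $1\le r\le g$. In $\mu_r$ and $\lambda_r$, a point of $*$ goes around the meridian and the longitude of the $r$th handle. In $\bar\mu_r$ and $\bar\lambda_r$, a puncture does so. We need only know that the classes $[\mu_r]=[\bar\mu_r]$ and $[\lambda_r]=[\bar\lambda_r]$ of these loops form a symplectic basis of $H_1(\Sigma)$.

The group $H_\Sigma$ has generators $q,t,m_r,\ell_r,\bar m_r,\bar\ell_r$, where $1\le r\le g$. Its relations are
\begin{equation}\label{eq:rel}
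[m_r,\ell_r]=t^2,\qquad[\bar m_r,\ell_r]=[m_r,\bar\ell_r]=q,
\end{equation}
together with the commutation of all remaining pairs of generators. When $k=1$ one also sets $t=1$. We want a homomorphism $\psi_\Sigma:\B_{n;k}(\Sigma)\to H_\Sigma$ with
\begin{equation}\label{eq:values}
\zeta_j\mapsto q,\quad\sigma_i\mapsto t,\quad\bar\sigma_i\mapsto1,\quad
(\mu_r,\lambda_r,\bar\mu_r,\bar\lambda_r)\mapsto(m_r,\ell_r,\bar m_r,\bar\ell_r).
\end{equation}

To find it, we close up braids in $\R^3$. Let $S^1=\R/2\Z$ and
$$W=(D\times S^1)\cup(\Sigma\times[0,1])\subset\Sigma\times S^1.$$
This is a solid torus with a handlebody attached along the disc $e\times[0,1]$. We may therefore embed $W$ in $\R^3$ so that $D\times S^1$ is the standard solid torus in which classical braids are closed. Orient $\R^3$ so that the $\sigma_i$ are positive crossings. The Seifert form
$$\theta(x,y)=\lk(x\times\{0\},\,y\times\{1\}),\qquad x,y\in H_1(\Sigma),$$
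is bilinear, and it is related to the intersection form by the classical identity
\begin{equation}\label{eq:seifert}
\theta(x,y)-\theta(y,x)=x\cdot y
\end{equation}
\cite[Chapter 8]{Rol}: exchanging the levels of two curves changes one crossing at each point where they intersect. We take \eqref{eq:seifert} as our sign convention for $x\cdot y$, and direct the longitudes so that $[\mu_r]\cdot[\lambda_r]=1$ (see \S4.2).

Let $\gamma$ be a loop of configurations in $\Sigma$ that is based in $D$. Its strands add up to a class $[\gamma]\in H_1(\Sigma)$. Its graph in $\Sigma\times[0,1]$, continued by constant strands over $[1,2]$, is a $1$-cycle $\hat\gamma$ in $W$. Call two such loops $\gamma,\delta$ \emph{disjoint} if $\gamma(s)\cap\delta(s)=\emptyset$ for all $s$, and in that case put
$$L(\gamma,\delta)=\lk(\hat\gamma,\hat\delta).$$
This integer is unchanged by homotopies through disjoint loops.

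\begin{lem}\label{lem:product}
If $(\gamma,\delta)$ and $(\gamma',\delta')$ are pairs of disjoint loops with the same basepoints, then
$$L(\gamma\gamma',\delta\delta')=L(\gamma,\delta)+L(\gamma',\delta')+\theta([\gamma],[\delta'])+\theta([\delta],[\gamma']).$$
\end{lem}

\begin{proof}
After a small homotopy, the strands of $\gamma,\gamma'$ miss the finite set $\delta(0)$, and those of $\delta,\delta'$ miss $\gamma(0)$. Run $\gamma,\delta$ during $[0,\frac13]$ and $\gamma',\delta'$ during $[\frac23,1]$. Put $u_0=\gamma(0)\times S^1$ and $v_0=\delta(0)\times S^1$. Then
$$\hat\gamma=u_0+u,\quad\hat\delta=v_0+v,\quad\hat\gamma'=u_0+u',\quad\hat\delta'=v_0+v',$$
where $u,v$ are cycles in $\Sigma\times[0,\frac13]$ representing $[\gamma],[\delta]$, and $u',v'$ are cycles in $\Sigma\times[\frac23,1]$ representing $[\gamma'],[\delta']$. Each of $u_0,u,u'$ misses each of $v_0,v,v'$, and $\lk(u_0,v_0)=0$. By bilinearity,
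$$\lk(u_0+u+u',\,v_0+v+v')=L(\gamma,\delta)+L(\gamma',\delta')+\lk(u,v')+\lk(v,u').$$
This is the stated formula.
\end{proof}

\begin{lem}\label{lem:psi}
There is an epimorphism $\psi_\Sigma:\B_{n;k}(\Sigma)\to H_\Sigma$ with the values \eqref{eq:values}, and the natural map $G_D\to H_\Sigma$ is injective.
\end{lem}

\begin{proof}
Since $\partial\Sigma\ne\emptyset$, there is a nowhere zero vector field on $\Sigma$, and we can make it constant on $D$. For a loop $\delta$ of configurations, let $\delta^+$ be the parallel loop obtained by flowing for a short time. (Add a thin outer collar to $\Sigma$ and $D$ to make room.) By compactness, $\delta$ and $\delta^+$ are disjoint for all sufficiently short positive times, uniformly during any homotopy of $\delta$. So for $\beta=(\gamma,\delta)\in\B_{n;k}(\Sigma)$ we may define
$$\psi(\beta)=\big(L(\gamma,\delta),\ L(\delta,\delta^+),\ [\gamma],\ [\delta]\big)\in N=\Z\times\Z\times H_1(\Sigma)\times H_1(\Sigma).$$
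Give $N$ the product
\begin{multline*}
(a,b,\bar x,x)(a',b',\bar y,y)\\
=\big(a+a'+\theta(\bar x,y)+\theta(x,\bar y),\ b+b'+2\theta(x,y),\ \bar x+\bar y,\ x+y\big).
\end{multline*}
This is a group law because $\theta$ is bilinear. By Lemma~\ref{lem:product}, applied to each of the first two coordinates, $\psi$ is a homomorphism.

It remains to recognize $N$. The elements $q=(1,0,0,0)$ and $t=(0,1,0,0)$ are central. For a braid in $D$, the number $L(\gamma,\delta)$ is half the signed number of crossings between $\gamma$ and $\delta$, and $L(\delta,\delta^+)$ is the exponent sum of $\delta$. Thus
$$\psi(\zeta_j)=q,\qquad\psi(\sigma_i)=t,\qquad\psi(\bar\sigma_i)=1.$$
By \eqref{eq:seifert}, commutators in $N$ are given by
\begin{equation}\label{eq:comm}
\big[(a,b,\bar x,x),(a',b',\bar y,y)\big]=q^{\,\bar x\cdot y+x\cdot\bar y}\;t^{\,2x\cdot y}.
\end{equation}
Hence $q$, $t$ and the images under $\psi$ of $\mu_r,\lambda_r,\bar\mu_r,\bar\lambda_r$ satisfy \eqref{eq:rel}, and all other pairs of them commute. For $k\ge2$, these elements therefore define a homomorphism $H_\Sigma\to N$.

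The relations let us write any element of $H_\Sigma$ as a word
$$q^at^b\prod_{r=1}^g\bar m_r^{\bar a_r}\bar\ell_r^{\,\bar b_r}m_r^{a_r}\ell_r^{b_r}.$$
The last two coordinates of its image list the exponents in the product. Once these are fixed, the first two coordinates are $(a,b)$ plus a constant. So every element of $N$ comes from exactly one such word, and $H_\Sigma\to N$ is an isomorphism. It identifies $\psi$ with a homomorphism $\psi_\Sigma$ satisfying \eqref{eq:values}, which is then onto, and it identifies $\langle q,t\rangle$ with $\Z\times\Z$. For $k=1$, divide by $\langle t\rangle$, that is, omit the second coordinate.
\end{proof}

\subsection{Existence of the extension}

Let $\phi_\Sigma$ be the restriction of $\psi_\Sigma$ to $\B_{n,k}(\Sigma)$, and let $G_\Sigma$ be its image. Let $p:\tilde B_{n,k}(\Sigma)\to B_{n,k}(\Sigma)$ be the covering given by $\ker\phi_\Sigma$, with a basepoint over $*$ and with $G_\Sigma$ acting on the left.

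\begin{thm}[An--Ko]\label{thm:main}
Let $n,k\ge1$. For each $\beta\in\B_{0,n}(\Sigma)$, the homeomorphism $\bar\beta$ has a unique basepoint preserving lift $\tilde\beta$ to $\tilde B_{n,k}(\Sigma)$. The formula
$$\Phi_k(\beta)(h\otimes c)=h\,\psi_\Sigma(\beta)\otimes\tilde\beta_*(c)$$
defines a homomorphism
$$\Phi_k:\B_{0,n}(\Sigma)\to\aut_{\Z[H_\Sigma]}\left(\Z[H_\Sigma]\otimes_{\Z[G_\Sigma]}H_k^{BM}(\tilde B_{n,k}(\Sigma))\right),$$
and $\Phi_k$ extends the $k$th homology linear representation of $\B_{0,n}(D)$.
\end{thm}

\begin{proof}
Put $w=\psi_\Sigma(\beta)$. By \eqref{eq:conj}, we have $\phi_\Sigma(\bar\beta_*\alpha)=w^{-1}\phi_\Sigma(\alpha)w$. So $\bar\beta_*$ preserves $\ker\phi_\Sigma$, the lift $\tilde\beta$ exists, and $\tilde\beta\circ y=(w^{-1}yw)\circ\tilde\beta$ for $y\in G_\Sigma$. Isotopies relative to $P\cup\partial\Sigma$ induce proper, basepoint preserving homotopies, so $\tilde\beta_*$ depends only on $\beta$. The formula for $\Phi_k(\beta)$ respects the tensor product because
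$$hw\otimes\tilde\beta_*(yc)=hw\otimes(w^{-1}yw)\,\tilde\beta_*(c)=hyw\otimes\tilde\beta_*(c).$$
It is $\Z[H_\Sigma]$-linear because $w$ multiplies on the right. On each tensor factor, $\beta\beta'$ acts as $\beta$ followed by $\beta'$, and the trivial braid acts as the identity. Hence $\Phi_k$ is a homomorphism into the automorphism group.

By Lemma~\ref{lem:psi}, $\Z[G_D]$ is a subring of $\Z[H_\Sigma]$, and $\phi_\Sigma$ restricts to $\phi_D$. So the component of $p^{-1}(B_{n,k}(D))$ through the basepoint is $\tilde B_{n,k}(D)$, with its usual action of $G_D$. Consider the $\Z[G_D]$-linear map
$$H_k^{BM}(\tilde B_{n,k}(D))\to\Z[H_\Sigma]\otimes_{\Z[G_\Sigma]}H_k^{BM}(\tilde B_{n,k}(\Sigma)),\qquad c\mapsto1\otimes i_*c.$$
It is injective: $i_*$ is injective by Lemma~\ref{lem:inj}, and $\Z[H_\Sigma]$ is a free right $\Z[G_\Sigma]$-module on a set of coset representatives containing $1$. It is also equivariant. Indeed, for $\beta\in\B_{0,n}(D)$ we have $\psi_\Sigma(\beta)=1$, and $\tilde\beta$ restricts on $\tilde B_{n,k}(D)$ to the basepoint preserving lift of \S2.1. Its image is the submodule required by Definition~\ref{defn:ext}.
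\end{proof}

\section{Justification of the simplification}

\subsection{Comparison with earlier proofs}

Beyond elementary covering space theory and homology, the proof uses the action of braids by homeomorphisms, which is needed to state the theorem, and basic properties of linking numbers such as \eqref{eq:seifert}.

Lemmas~\ref{lem:product} and~\ref{lem:psi} replace Bellingeri's presentation theorem, the table of the braid action, and the presentation of $\B_{n;k}(\Sigma)$ built from them in \cite[\S2]{AK} and \cite[\S3]{BGG}. A map defined on generators requires a complete list of relations, whereas $\psi$ is defined on all braids at once. The independence of $q$ and $t$ is visible in the formula, and there is no hypothesis $n,k\ge3$ as in the lower central series description of \cite{BGG}.

Lemma~\ref{lem:inj} replaces the basis theorem \cite[Lemma 3.3]{AK}. Proofs of that theorem by compression must deal with the collisions created when the surface is collapsed onto a graph, and must then analyze the configuration space of the graph. The maps $f_s$ are embeddings, so neither task arises. The basis theorem is still what one uses to write $\Phi_k$ in matrices. It is not part of Theorem~\ref{thm:main}, and we have not reproved it.

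\subsection{Orientations and boundary components}

The directions we chose for $\lambda_r$ and $\zeta_j$ agree with those of An and Ko. Their generators satisfy
$$\sigma_1\lambda_r\sigma_1\mu_r\sigma_1=\mu_r\sigma_1\lambda_r,\qquad
\bar\mu_r^{-1}\lambda_r\bar\mu_r=\lambda_r\mu_r\zeta_1^{-1}\mu_r^{-1}.$$
On applying $\psi$ and \eqref{eq:comm}, the first relation gives $[\mu_r]\cdot[\lambda_r]=1$, and the second then gives $\psi(\zeta_1)=q$ rather than $q^{-1}$. These relations serve only to match conventions.

Finally, suppose that $\Sigma$ has several boundary components. Cap off with discs those that do not meet $D$, obtaining a surface $\Sigma'$. Put $H_\Sigma=H_{\Sigma'}$, and let $\psi_\Sigma$ be the composite
$$\B_{n;k}(\Sigma)\to\B_{n;k}(\Sigma')\to H_{\Sigma'}.$$
It is onto because braids can be moved off the caps. Lemma~\ref{lem:inj} and the proof of Theorem~\ref{thm:main} do not use the connectedness of $\partial\Sigma$. The theorem therefore holds for every compact, connected, oriented surface with nonempty boundary.

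\end{document}
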